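\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Excess entropy bounds on the transport coefficients of repulsive fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that in the Boltzmann limit the hard sphere scaling of transport coefficients follows from an inequality. Among all repulsive pair potentials convex in $r^2$, hard spheres have the smallest first Chapman-Enskog diffusion coefficient at given density, temperature and excess entropy. This yields a universal lower bound on the exact Boltzmann coefficient, and weaker universal bounds hold for the viscosity and thermal conductivity. For potentials of steepness $\nu$ we confine the first approximations to all three coefficients within explicit intervals of relative width $O(1/\nu)$. The diffusion interval is optimal to this order. We apply the results to the repulsive wall of argon and to the modified and effective diameter Enskog theories.
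\end{abstract}

\maketitle

The transport coefficients of a simple fluid are often close to those of hard spheres with a suitably chosen diameter. Rosenfeld proposed that the choice should match the excess entropy per particle $s_e$ \cite{yr77}, and Dzugutov gave another form of this idea for diffusion \cite{md96}. Bastea's simulations of argon up to $50$ GPa showed that a variational diameter collapses the diffusion coefficient, viscosity and thermal conductivity onto single curves \cite{sb03}. He also pointed out that Dzugutov's relation fails at low density, and replaced it by one anchored to the Boltzmann coefficient of the effective hard spheres. Entropy scaling has since been tested on many potentials \cite{jd18,sbgv}, and thermodynamic extensions of the Enskog theory continue to appear \cite{jw23,fbw,mh26}. Its basis remains largely numerical, even for the dilute gas, on which these descriptions are built. There Rosenfeld derived it for inverse powers and noticed that the prefactors depend little on the exponent \cite{yr99}. Other potentials have been examined one at a time \cite{bhh,ib20}, or through expansions in the softness \cite{jr79,bs82}. We know of no inequality relating the two sides of the scaling law over a class of potentials. Here we prove such inequalities, with the optimal constant in the case of diffusion. They concern the Boltzmann coefficients of repulsive potentials. We do not prove the density dependence seen in simulations, but we indicate what follows for the two Enskog theories compared in \cite{sb03}.

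We measure energies in units of $k_BT$. The pair potential $u(r)\ge0$ is finite for $r>0$, is not identically zero, and decreases to zero at large $r$. We call it {\it convex} if it is a convex function of $r^2$, which is a weaker condition than convexity in $r$. Its local exponent is $n(r)=-ru'/u$, with right derivatives used at kinks. A convex potential has {\it steepness} $\nu\ge3$ if, wherever $u>0$, $n(r)$ is nondecreasing and at least $\nu$. Inverse powers have both properties. The Born-Mayer, Yukawa and Gaussian repulsions are convex.

Let $\sigma(v)$ be the distance at which $u=v$, with $\sigma(v)=0$ above the top of the potential. To first order in the number density $\rho$ we have $s_e/k_B=-\rho\,d(TB_2)/dT=-2\pi\rho\sigma_s^3/3$, where $B_2$ is the second virial coefficient and
\begin{subequations}
\begin{eqnarray}
\sigma_s^3&=&\int_0^\infty\left[1-(1+u)e^{-u}\right]3r^2dr\nonumber\\
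&=&\int_0^\infty\sigma^3(v)\,ve^{-v}dv.
\end{eqnarray}
Thus $\sigma_s$, which we assume finite, is the diameter of hard spheres with the same entropy. We also need the area
\begin{eqnarray}
S&=&\int_0^\infty\left[1-(1+u)e^{-u}\right]2r\,dr\nonumber\\
&=&\int_0^\infty\sigma^2(v)\,ve^{-v}dv.
\end{eqnarray}
\end{subequations}
The bracket is the pair entropy density $g\ln g-g+1$ with $g=e^{-u}$. Since $ve^{-v}dv$ is a probability measure, $S\le\sigma_s^2$.

The first Chapman-Enskog approximations for molecules of mass $m$ are \cite{cc,fk}
\begin{subequations}
\begin{eqnarray}
&&D_0=\frac{3}{8\rho\Omega_1}\left(\frac{k_BT}{\pi m}\right)^{\frac12},\\
&&\eta_0=\frac{5}{16\Omega_2}\left(\frac{mk_BT}{\pi}\right)^{\frac12},\quad
\lambda_0=\frac{15k_B}{4m}\eta_0.
\end{eqnarray}
\end{subequations}
In terms of the deflection angle $\chi$ at relative energy $E$ and impact parameter $b$,
\begin{subequations}
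\label{eq:omega}
\begin{eqnarray}
&&\Omega_1=\int_0^\infty dE\,E^2e^{-E}\int\sin^2\frac{\chi}{2}\,d(b^2),\\
&&\Omega_2=\frac14\int_0^\infty dE\,E^3e^{-E}\int\sin^2\chi\,d(b^2).
\end{eqnarray}
\end{subequations}
For hard spheres both equal the squared diameter. The exact coefficients of the linearized Boltzmann equation obey a maximum principle, of which the first approximations are trial values. Hence $D\ge D_0$, $\eta\ge\eta_0$ and $\lambda\ge\lambda_0$ \cite{fk}.

Our first result is that for every convex potential, at every temperature,
\begin{subequations}
\label{eq:main}
\begin{eqnarray}
&&\Omega_1\le S\le\sigma_s^2,\label{eq:mainD}\\
&&\Omega_2<1.61\,\sigma_s^2.\label{eq:maineta}
\end{eqnarray}
\end{subequations}
The equality $\Omega_1=S$ holds precisely for the truncated parabolas $u=A(1-r^2/a^2)_+$, where $x_+=\max(x,0)$. Both inequalities in Eq.~\ref{eq:mainD} become equalities in their hard sphere limit $A\to\infty$. In Rosenfeld's variables, with $s=-s_e/k_B$ and $v_T=(k_BT/m)^{1/2}$, the exact Boltzmann coefficients therefore satisfy
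\begin{subequations}
\label{eq:ros}
\begin{eqnarray}
&&\frac{D\rho^{1/3}}{v_T}\,s^{2/3}\ge\frac{3}{8\sqrt\pi}\left(\frac{2\pi}{3}\right)^{\frac23}=0.346\ldots,\label{eq:rosD}\\
&&\frac{\eta\,s^{2/3}}{\rho^{2/3}mv_T}>0.179,\quad
\frac{\lambda\,s^{2/3}}{\rho^{2/3}k_Bv_T}>0.672.
\end{eqnarray}
\end{subequations}
The constant in Eq.~\ref{eq:rosD} is optimal for $D_0$. The exact hard sphere value exceeds it by only $1.9\%$. We do not claim that the other two constants are optimal.

Our second result is two-sided. Let $c=2\ln2$ and $\kappa=c\nu/(\nu-c)$. Then for every potential of steepness $\nu$
\begin{subequations}
\label{eq:two}
\begin{eqnarray}
&&\frac{\nu}{\nu+2\kappa-2}\le\frac{\Omega_1}{S}\le1,\label{eq:twoD}\\
&&\frac{\nu+2}{\nu+4\kappa-2}\le\frac{\Omega_2}{S}\le1+\frac{\kappa+3}{2\nu},\label{eq:twoeta}\\
&&1\le\frac{\sigma_s^2}{S}\le\frac{\Gamma(2-3/\nu)^{2/3}}{\Gamma(2-2/\nu)}.\label{eq:twoS}
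\end{eqnarray}
\end{subequations}
For $\nu=12$, for example, $D_0$ lies between $1$ and $1.11$ times its value for hard spheres of equal entropy, whatever the shape of the potential.

The proofs compare collisions that have the same distance of closest approach $R$. Put $v=u(R)$, $\mu=n(R)/2$ and $\xi=v/\tau$, where $\tau=E-v$ is the kinetic energy at that point. Angular momentum conservation gives $b^2=R^2\tau/E$. At fixed $E$ this increases strictly with $R$, and
\begin{eqnarray}
d(b^2)=\frac{\tau+\mu v}{E}\,d(R^2)=\frac{\tau+\mu v}{E\mu v}\,\sigma^2(v)\,|dv|.
\label{eq:jac}
\end{eqnarray}
The substitution $r=R/\cos\alpha$ in the usual orbit integral gives, for $\theta=(\pi-\chi)/2$,
\begin{subequations}
\label{eq:theta}
\begin{eqnarray}
&&\theta[h]=\int_0^{\pi/2}\frac{d\alpha}{\sqrt{1+\xi h(\alpha)}},\\
&&h(\alpha)=\frac{1-u(R/\cos\alpha)/v}{\sin^2\alpha}.
\end{eqnarray}
\end{subequations}
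Note that $0\le h\le1/\sin^2\alpha$, so $0\le\theta\le\pi/2$, and that $\theta$ decreases when $h$ increases.

The truncated parabola $v[1-\mu(r^2/R^2-1)]_+$ has
\begin{eqnarray}
h_\mu(\alpha)=\min\left(\frac{\mu}{\cos^2\alpha},\frac{1}{\sin^2\alpha}\right).
\end{eqnarray}
Splitting the integral at $\tan^2\alpha=1/\mu$ we find
\begin{eqnarray}
\theta[h_\mu]&=&\arcsin\frac{1}{\sqrt{(1+\mu)(1+\mu\xi)}}\nonumber\\
&&+\arcsin\sqrt{\frac{\mu}{(1+\mu)(1+\xi)}}.
\end{eqnarray}
The addition formula for the cosine reduces this to
\begin{eqnarray}
\cos^2\theta[h_\mu]=\frac{\mu\xi^2}{(1+\xi)(1+\mu\xi)}=\frac{\mu v^2}{E(\tau+\mu v)}.
\label{eq:par}
\end{eqnarray}

We begin with diffusion. A convex potential lies above its tangent in the variable $r^2$, and also above zero. Hence $h\le h_\mu$, and $\sin^2(\chi/2)=\cos^2\theta$ is at most the value in Eq.~\ref{eq:par}. On multiplying by Eq.~\ref{eq:jac} the local exponent cancels:
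\begin{eqnarray}
\sin^2\frac\chi2\,d(b^2)\le\frac{\sigma^2(v)\,v\,|dv|}{E^2}.
\label{eq:key}
\end{eqnarray}
Inserting this in Eq.~\ref{eq:omega} we obtain
\begin{eqnarray}
\Omega_1\le\int_0^\infty dE\,e^{-E}\int_0^E\sigma^2(v)\,v\,dv=S,
\end{eqnarray}
which proves Eq.~\ref{eq:mainD}. Equality requires that for almost every $R$ the potential coincide beyond $R$ with its truncated tangent, i.e. that it be a truncated parabola. We see that the weight $ve^{-v}$, which defines the excess entropy, emerges from the mechanics of a collision. This singles out $s_e$ among the thermodynamic functions that might define an effective diameter.

The hypothesis of convexity cannot simply be dropped. Consider penetrable spheres of diameter $a$ and height $A$, and let $E_n$ and $E_t$ be the normal and tangential kinetic energies at contact. Then $\Omega_1/a^2$ is the average of $E\sin^2(\chi/2)$ with weight $e^{-E_n-E_t}$. This quantity equals $E_n$ for $E_n<A$. For $E_n=A+z$ Snell's law gives $E_t(\sqrt{A+z}-\sqrt z)^2/(z+E_t)$. As $A\to\infty$ it follows that $1-\Omega_1/a^2\sim\frac12Ae^{-A}$, whereas $1-\sigma_s^2/a^2\sim\frac23Ae^{-A}$, so that $\Omega_1>\sigma_s^2$. Convexity alone also gives no upper bound on $D_0$, since a parabola of small height has $\sigma_s^2/\Omega_1\propto A^{-2/3}$. Some condition of steepness is therefore needed for Eqs.~\ref{eq:two}.

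For the viscosity we use $\sin^2\chi\le4\sin^2(\chi/2)$ and Eq.~\ref{eq:key} when $v<E/2$. The remaining collisions have $b^2\le\sigma^2(E/2)/2$, and for them we use $\sin^2\chi\le1$. Thus
\begin{eqnarray}
\int\sin^2\chi\,d(b^2)\le\frac{4}{E^2}\int_0^{E/2}\sigma^2v\,dv+\frac{\sigma^2(E/2)}{2}.
\end{eqnarray}
Integrating over $E$ and applying H\"older's inequality with the measure $ve^{-v}dv$,
\begin{eqnarray}
\Omega_2&\le&\int_0^\infty\sigma^2(v)(1+2v+2v^2)\,ve^{-2v}dv\nonumber\\
&\le&\sigma_s^2\left[\int_0^\infty(1+2v+2v^2)^3ve^{-4v}dv\right]^{\frac13}.
\end{eqnarray}
The last integral equals $2123/512<1.61^3$, which proves Eq.~\ref{eq:maineta}.

We now turn to potentials of steepness $\nu$, for which we need a lower bound on the deflection. We show that a second, gentler parabola provides one:
\begin{eqnarray}
\theta[h]\le\theta[h_{\mu'}],\qquad\mu'=\frac{\mu}{c}-\frac12.
\label{eq:rev}
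\end{eqnarray}
The argument is a cut criterion of the kind used for convex functionals \cite{kn63}, applied twice. Let $M=\mu/c>1$ and $\sin^2\alpha_1=1/M$, and introduce the intermediate function $\tilde h=\min(M,1/\sin^2\alpha)$.

Write $n=n(R)$. Because the local exponent does not decrease, $u(R/y)\le vy^n$ for $y<1$. With $y=\cos\alpha=e^{-z/n}$ and
\begin{eqnarray}
\int_0^\infty\left[(1-e^{-z})^{-1/2}-1\right]dz=c
\label{eq:c}
\end{eqnarray}
we get
\begin{eqnarray}
\int_0^{\pi/2}h^{-1/2}d\alpha\le\int_0^1\frac{dy}{\sqrt{1-y^n}}\le1+\frac{1}{2M}.
\end{eqnarray}
On the other hand
\begin{eqnarray}
\int_0^{\pi/2}\tilde h^{-1/2}d\alpha=\alpha_1\sin\alpha_1+\cos\alpha_1\ge1+\frac{1}{2M},
\end{eqnarray}
as follows from $(\alpha\sin\alpha+\cos\alpha)'\ge\sin\alpha\cos\alpha$. The integrand of Eq.~\ref{eq:theta} is the increasing concave function $F(x)=x/\sqrt{x^2+\xi}$ of $x=h^{-1/2}$. With $\tilde x=\tilde h^{-1/2}$,
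\begin{eqnarray}
F(x)-F(\tilde x)\le F'(\tilde x)(x-\tilde x)\le F'(M^{-1/2})(x-\tilde x).
\end{eqnarray}
The last step is an equality for $\alpha<\alpha_1$. For $\alpha>\alpha_1$ it holds because $x\ge\sin\alpha=\tilde x\ge M^{-1/2}$. Integration over $\alpha$ gives $\theta[h]\le\theta[\tilde h]$.

Next regard the same integrand as the decreasing convex function $G(h)=(1+\xi h)^{-1/2}$. We have $\tilde h=M$ for $\alpha<\alpha_1$, and $h_{\mu'}\le\tilde h\le M$ for $\alpha>\alpha_1$. Therefore
\begin{eqnarray}
G(\tilde h)-G(h_{\mu'})\le G'(M)(\tilde h-h_{\mu'}).
\end{eqnarray}
Since $G'(M)<0$, it remains to show that $\int\tilde h\,d\alpha\ge\int h_{\mu'}d\alpha$. The second integral is $2\sqrt{\mu'}$. The first is $Mf(M^{-1/2})$, where $f(y)=2\int_0^y\sqrt{1-x^2}\,dx$. From $f\ge2y\sqrt{1-y^2}$ we obtain $(f^2)'\ge8y(1-y^2)$, and hence $f^2\ge4y^2-2y^4$. The square of the first integral is thus at least $4M-2=4\mu'$. This proves Eq.~\ref{eq:rev}.

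The two parabolas enclose the true deflection, and $\mu/\mu'=cn/(n-c)\le\kappa$. By Eq.~\ref{eq:par} we may write, for every collision,
\begin{eqnarray}
E\sin^2\frac\chi2=\frac{v}{1+kt},\quad t=\frac{\tau}{\mu v},\quad1\le k\le\kappa.
\label{eq:k}
\end{eqnarray}
Let $\langle\cdot\rangle$ be the average over $v,\tau>0$ with weight $ve^{-v-\tau}$, so that $S=\langle\sigma^2\rangle$. Equations~\ref{eq:omega}, \ref{eq:jac} and \ref{eq:k} give the exact expressions
\begin{subequations}
\label{eq:rep}
\begin{eqnarray}
&&\Omega_1=\langle\sigma^2\Lambda\rangle,\quad\Lambda=\frac{1+t}{1+kt},\\
&&\Omega_2=\langle\sigma^2\tau H\rangle,\quad H=\Lambda\left[1+\frac{k}{\mu(1+kt)}\right].
\end{eqnarray}
\end{subequations}

Define $w=\langle\sigma^2t\rangle/S$ and $I=\int\sigma^2e^{-v}dv$, so that $wS=\int\mu^{-1}\sigma^2e^{-v}dv\le2I/\nu$. Since $d\ln\sigma^2/d\ln v=-1/\mu$, an integration by parts gives $S=I-wS$. Consequently $w\le2/(\nu-2)$. Now $H\ge\Lambda\ge(1+t)/(1+\kappa t)$, and the last function is convex and decreasing in $t$. The mean of $t$ is $w$ under the weight $\sigma^2$, and $2w$ under the weight $\sigma^2\tau$. Jensen's inequality yields
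\begin{eqnarray}
\frac{\Omega_1}{S}\ge\frac{1+w}{1+\kappa w},\qquad\frac{\Omega_2}{S}\ge\frac{1+2w}{1+2\kappa w}.
\label{eq:w}
\end{eqnarray}
With $w\le2/(\nu-2)$ these give the lower bounds in Eqs.~\ref{eq:twoD} and \ref{eq:twoeta}.

For the upper bound on $\Omega_2$ we rearrange $H$ as
\begin{eqnarray}
H-1&=&\frac{1}{\mu(1+kt)}\left[1+(k-1)\left(\frac{1}{1+kt}-\frac\tau v\right)\right]\nonumber\\
&\le&\frac2\nu\left[1+(\kappa-1)\left(1-\frac\tau v\right)_+\right].
\end{eqnarray}
The factor $(1-\tau/v)_+$ increases with $v$ while $\sigma^2$ decreases. Chebyshev's inequality then gives $\langle\sigma^2\tau(1-\tau/v)_+\rangle\le S\langle\tau(1-\tau/v)_+\rangle=S/4$, and Eq.~\ref{eq:twoeta} follows.

Finally, let $P(v)\propto v^{-2/\nu}$ be normalized by $\langle P\rangle=S$. The ratio $\sigma^2/P$ is nondecreasing, so there is a point $v_*$ where both functions take the same value $C$. Below it $P\ge\sigma^2\ge C$, and above it $P\le\sigma^2\le C$. In either case $P^{3/2}-\sigma^3\ge\frac32C^{1/2}(P-\sigma^2)$. Averaging gives $\sigma_s^3\le\langle P^{3/2}\rangle$, which is Eq.~\ref{eq:twoS}. This completes the proof of Eqs.~\ref{eq:two}.

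Neither side of Eq.~\ref{eq:twoD} can be improved at order $1/\nu$. The upper bound is approached by hard walls, and the lower one by inverse powers. To see the latter take $u\propto r^{-\nu}$, for which $\theta=\int_0^1[1-y^2+\xi(1-y^\nu)]^{-1/2}dy$. By Eq.~\ref{eq:c}, $\theta$ exceeds its hard sphere value by $c/(\nu\sqrt\xi)+o(1/\nu)$ at fixed $\xi$, which means that $k\to c$. The bound $k\le\kappa$ permits dominated convergence in Eqs.~\ref{eq:rep}, and we find
\begin{eqnarray}
\frac{\Omega_1}{S}\simeq1-\frac{2(c-1)}{\nu},\qquad\frac{\Omega_2}{S}\simeq1+\frac{2(2-c)}{\nu}.
\label{eq:ipl}
\end{eqnarray}
Such first order terms are familiar from softness expansions \cite{jr79,bs82}. The new point is that the first of them is extremal in the whole class.

Equation~\ref{eq:ipl} also measures the accuracy of the diameter used in \cite{sb03}. At low density the variational prescription minimizes $2\pi\sigma^3/3+2\pi\int_\sigma^\infty ur^2dr$ and selects $\sigma(1)$. For inverse powers $S=\sigma^2(1)\Gamma(2-2/\nu)$, so that
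\begin{eqnarray}
\frac{\Omega_1}{\sigma^2(1)}\simeq1-\frac{1.62}{\nu},\qquad\frac{\Omega_2}{\sigma^2(1)}\simeq1+\frac{0.38}{\nu}.
\end{eqnarray}
The corresponding coefficients for $\sigma_s$ are $-0.77$ and $1.23$. The entropy diameter thus halves the error in the dilute anchor of the diffusion relation of \cite{sb03}, while the variational diameter is the better one for the viscosity and thermal conductivity. Since $\Omega_2/\Omega_1\simeq1+2/\nu$, no single diameter removes both errors.

We next consider argon, modeled as in \cite{sb03} by the {\it exponential-6} potential with $\epsilon/k_B=122$ K, minimum at $r_0$ and exponential parameter $\alpha_0=13.2$. We keep its repulsive wall in the sense of Weeks, Chandler and Andersen \cite{wca}. With $x=r/r_0<1$,
\begin{eqnarray}
k_BT\,u=\epsilon\left[\frac56e^{\alpha_0(1-x)}-\frac{11}{6}x^{-6}+1\right],
\end{eqnarray}
and $u=0$ for $x\ge1$. This form turns over unphysically at small $x$. Inside a radius $x_c\ge0.54$ we therefore continue it as the inverse power with the same value and slope. We choose $x_c$ so that $u>11$ there, and the region affected then carries less than $0.03\%$ of $S$.

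The hypotheses are easily checked on $0.54\le x<1$. The ratio of the positive to the negative term in $u''$ is proportional to $x^8e^{-\alpha_0x}$. It is log-concave and exceeds one at both ends of the interval, so $u$ is convex. With $\ell=\ln x$, the function $-du/d\ell$ is proportional to $e^{-6\ell}(e^\psi-1)$, where $\psi=7\ell+\alpha_0(1-e^\ell)$ is positive and concave. This function is log-concave in $\ell$, and so is its tail integral $u$ \cite{ap73}. Hence $n(r)$ is nondecreasing, and we may take any $\nu\le n(x_cr_0)$. Table~\ref{tab:ar} lists the intervals that follow from Eqs.~\ref{eq:two}. They are conservative, because $\nu$ refers to the rare, most energetic collisions.

\begin{table}
\caption{\label{tab:ar}Bounds for the repulsive wall of argon, rounded outward. Ratios are taken to the first approximation for hard spheres of diameter $\sigma_s$. The ratio for $\lambda_0$ equals that for $\eta_0$.}
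\begin{ruledtabular}
\begin{tabular}{ccccc}
$T$ (K)&$x_c$&$\nu$&$D_0/D_0^{hs}$&$\eta_0/\eta_0^{hs}$\\
\hline
298&0.70&10.6&1.00--1.12&0.82--1.20\\
1000&0.62&8.8&1.00--1.16&0.79--1.26\\
3000&0.54&7.3&1.00--1.22&0.75--1.33\\
\end{tabular}
\end{ruledtabular}
\end{table}

The bounds carry over to the Enskog theory at any density. Each Enskog coefficient $X$ is the product of its dilute value, of $\rho$ times a covolume, and of a known function $\Phi_X(y)$, for example $\Phi_D=1/y$ \cite{cc}. The effective diameter theory evaluates these factors for hard spheres of diameter $\sigma_e$, with $y$ equal to their $y_{hs}=p/\rho k_BT-1$. The modified Enskog theory (MET) \cite{hmc} uses the true dilute coefficients, the thermal pressure $y=(\partial p/\partial T)_\rho/\rho k_B-1$, and the covolume $d(TB_2)/dT$. That covolume is exactly $2\pi\sigma_s^3/3$. Taking first approximations in both theories,
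\begin{eqnarray}
\frac{X_{\rm MET}}{X_{\rm eff}}=\frac{\sigma_s^2}{\Omega}\,\frac{\sigma_s}{\sigma_e}\,\frac{\Phi_X(y)}{\Phi_X(y_{hs})},
\label{eq:met}
\end{eqnarray}
where $\Omega$ is the appropriate collision integral. The first factor is the only one that involves dynamics. It does not depend on density and is confined by Eqs.~\ref{eq:two}.

The other two factors are thermodynamic. If the free energy is the variational one, its stationarity makes $s_e$ equal to the hard sphere entropy at the effective packing fraction \cite{yr77}. The Maxwell relation $y=-\rho\,\partial(s_e/k_B)/\partial\rho$ then gives
\begin{eqnarray}
y=y_{hs}\left[1+3\left(\frac{\partial\ln\sigma_e}{\partial\ln\rho}\right)_T\right].
\end{eqnarray}
In this approximation the reduced collision frequency of MET, noted in \cite{sb03}, comes entirely from the shrinking of the effective spheres under compression.

These last statements compare two approximate theories, and they are not bounds on the Green-Kubo coefficients of the dense fluid. We have also left out the attractive well, which matters for dilute argon at room temperature. It would be of interest to find the optimal constant in Eq.~\ref{eq:maineta}, and to learn whether an analogue of Eq.~\ref{eq:key} survives when collisions are correlated.

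\end{document}
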